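\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\def\ve{\varepsilon}
\def\s{\sigma}
\def\F{\mathcal F}
\def\G{\mathcal G}

\title{Tight Memory Bounds for Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many memory states are needed for near-optimal play in finite two-player zero-sum stochastic games with the long-run average payoff.

Hansen, Ibsen-Jensen, and Neyman (2025) constructed uniform $\ve$-optimal strategies that use $O(\log n)$ public memory states in the first $n$ stages. We prove that $O(\ve^{-1}\log\log n)$ public memory states suffice when the strategy may depend on the stage number. Our strategies are $\ve$-optimal both in the uniform sense and for the $\liminf$ of the average payoffs. Without the stage number we obtain both guarantees with $O(\ve^{-1}\log n)$ states.

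Neither order of growth can be lowered, even if the memory is private. In a game with four states and value $1/2$, a strategy with $o(\log\log n)$ private memory states guarantees nothing above the least payoff, and the same holds for a time-independent strategy with $o(\log n)$ states. In particular, a clock and a finite memory do not suffice in general stochastic games, which answers an open question of the same authors. For public memory, the factor $\ve^{-1}$ is also necessary. In contrast, for the $\limsup$ of the average payoffs, a clock and two public memory states always suffice.
\end{abstract}

\section{Introduction}

How much of the past must a player remember in order to play well? We study this question in the stochastic games of Shapley~\cite{sha53}. Two players with opposite interests choose actions simultaneously in stages $1,2,\ldots$. Their actions and the current state determine a payoff and the law of the next state. Throughout, the sets of states and actions are finite.

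\subsection*{Long-Run Average Payoffs and the Big Match}

When payoffs are discounted, no memory is needed~\cite{sha53}. Long-run averages are different. A player may want a good expected average in every sufficiently long game, which is the \emph{uniform} criterion. He may also want a good expected $\liminf$, or a good expected $\limsup$, of the averages. In Gillette's Big Match~\cite{gil57}, each of these goals forces him to react to the past play.

Blackwell and Ferguson~\cite{bf68} found near-optimal strategies for the Big Match. Kohlberg~\cite{koh74} found them for absorbing games, which have a single nonabsorbing state, and Mertens and Neyman~\cite{mn81} for all stochastic games. These strategies keep a counter whose range grows linearly with time.

\subsection*{Earlier Bounds on Memory}

The memory that is needed depends on whether the player has a \emph{clock}, that is, free access to the stage number. It may also depend on whether his memory state is \emph{public} or \emph{private}, that is, seen by the opponent or not.

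For absorbing games with private memory, Hansen, Ibsen-Jensen, and Kouck\'y~\cite{hik16} reduced the number of memory states in the first $n$ stages to $(\log n)^{O(1)}$. For the $\limsup$ criterion they reduced it to an arbitrarily slowly growing function. Hansen, Ibsen-Jensen, and Neyman then showed that, with a clock, two private states suffice in the Big Match~\cite{hin23} and three in any absorbing game~\cite{hin21}.

For general stochastic games, the best bound that we know of is due to the same three authors~\cite{hin25}. They obtain uniform $\ve$-optimality with $O(\ve^{-1}\log n)$ public states. The bound holds with high probability without a clock, and surely with one. They also prove that finite public memory is worthless in the Big Match, and they ask four questions.
\begin{enumerate}
\item Does every stochastic game have near-optimal strategies with a clock and a finite private memory?
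\item Is the bound $O(\log n)$ for public memory tight?
\item Can uniform and $\liminf$ $\ve$-optimality be achieved together with $O(\log n)$ public states?
\item How many public states does $\limsup$ $\ve$-optimality require?
\end{enumerate}

\subsection*{Contributions of This Paper}

The table gives the number of memory states that is sufficient in every stochastic game and necessary in some. It concerns uniform $\ve$-optimality for small $\ve$, and it is unchanged if $\liminf$ $\ve$-optimality is required as well.
\begin{center}
\begin{tabular}{l|cc}
 & with a clock & without a clock\\ \hline
public memory & $\Theta(\ve^{-1}\log\log n)$ & $\Theta(\ve^{-1}\log n)$\\
private memory ($\ve$ fixed) & $\Theta(\log\log n)$ & $\Theta(\log n)$
\end{tabular}
\end{center}
The four questions are thus answered as follows.
\begin{enumerate}
\item No. The results for absorbing games already fail with two nonabsorbing states.
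\item The bound is tight without a clock. With a clock it can be lowered exponentially, and no further.
\item Yes, even without a clock.
\item With a clock, exactly two states are needed in the worst case.
\end{enumerate}

Several of our ingredients come from earlier work. Playing optimally for a varying discount rate, and analyzing this by a submartingale, is the method of Mertens and Neyman~\cite{mn81}. Moving the rate at random on a geometric grid is the idea of~\cite{hin25}, and is related to approximate counting~\cite{mor78}. Epochs of growing length are used in~\cite{hik16,hin23}. What is new in our upper bound is that the rate is confined to a narrow window that moves with time. The game in our private-memory lower bound goes back to Bewley and Kohlberg~\cite{bk78}; see also~\cite{vig13,sv15}. Our $\limsup$ strategy has precedents in the one-bit strategy of~\cite{hin23} and in the strategies with a clock and one public bit that Kiefer, Mayr, Shirmohammadi, and Totzke~\cite{kmst24} give for B\"uchi objectives.

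\section{The Model}

\subsection{Stochastic games}

A stochastic game $\Gamma=(Z,I,J,r,p)$ consists of finite sets of states $Z$ and actions $I,J$, a payoff function $r:Z\times I\times J\to[0,1]$, and a transition function $p:Z\times I\times J\to\Delta(Z)$. At stage $t$, in state $z_t$, Players 1 and 2 simultaneously choose $i_t\in I$ and $j_t\in J$. Player 1 receives $r_t=r(z_t,i_t,j_t)$, and $z_{t+1}$ is drawn from $p(z_t,i_t,j_t)$. Both players observe all states and past actions.

Write $\bar r_n=\frac1n\sum_{t\le n}r_t$. For strategies $\s$ of Player 1 and $\tau$ of Player 2, let $\gamma_n(\s,\tau)=E_{\s,\tau}\bar r_n$. We often drop the subscripts of $E_{\s,\tau}$ and $P_{\s,\tau}$.

Let $v_\lambda\in[0,1]^Z$ be the value of the game with payoff $\sum_t\lambda(1-\lambda)^{t-1}r_t$. We use two classical facts. First, by Shapley~\cite{sha53}, for each $\lambda\in(0,1)$ there is a stationary strategy $x_\lambda:Z\to\Delta(I)$ such that, for all $z$ and $j$,
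\begin{equation}\label{eq:shapley}
\sum_i x_\lambda(z)[i]\Big(\lambda r(z,i,j)+(1-\lambda)\sum_{z'}p(z,i,j)[z']\,v_\lambda(z')\Big)\ge v_\lambda(z).
\end{equation}
Second, by Bewley and Kohlberg~\cite{bk76}, for small $\lambda$ the vector $v_\lambda$ is a convergent power series in $\lambda^\beta$, for some $\beta\in(0,1]$. Hence $v=v_0:=\lim_{\lambda\to0}v_\lambda$ exists, and there are $B>0$ and $\lambda_0\in(0,1)$ such that, in the maximum norm,
\begin{equation}\label{eq:bk}
\|v_\lambda-v_{\lambda'}\|\le B\,|\lambda^\beta-(\lambda')^\beta|\qquad\forall \lambda,\lambda'\in[0,\lambda_0].
\end{equation}

The vector $v$ is the value of $\Gamma$~\cite{mn81}. A strategy $\s$ is \emph{uniform $\ve$-optimal} if there is $n_\ve$ such that $\gamma_n(\s,\tau)\ge v(z_1)-\ve$ for all $\tau$ and all $n\ge n_\ve$. It is \emph{$\liminf$ $\ve$-optimal} if $E_{\s,\tau}\liminf_n\bar r_n\ge v(z_1)-\ve$ for all $\tau$, and \emph{$\limsup$ $\ve$-optimal} if the same holds with $\limsup$. It is \emph{$\ve$-optimal} if it is both uniform and $\liminf$ $\ve$-optimal.

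\subsection{Memory-based strategies}

A \emph{memory-based strategy} of Player 1 maintains memory states $m_t\in\{0,1,2,\ldots\}$, with $m_1=0$. The law of the action $i_t$ is a function of $(t,z_t,m_t)$. The law of $m_{t+1}$ is a function of $(t,m_t,z_t,i_t,j_t,z_{t+1})$.\footnote{The formal definition in~\cite{hin25} omits $z_t$ from this list and notes that it can be stored in the memory. This multiplies the number of memory states by at most $|Z|$.} The strategy is \emph{clock-independent} if neither function depends on $t$.

The memory is \emph{public} if Player 2 may condition $j_t$ on $m_1,\ldots,m_t$ as well as on the play. It is \emph{private} if she may condition only on the play. Upper bounds are therefore stronger for public memory, and lower bounds for private memory.

Let $f$ be a nondecreasing function on the positive integers with positive integer values. A memory-based strategy $\s$ is \emph{$(f,\eta)$-bounded} if
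\[P_{\s,\tau}(\exists t:\ m_t\ge f(t))\le\eta\qquad\forall\tau .\]
A strategy with $M$ memory states is $(M,0)$-bounded.

We write $\F_t$ for the $\s$-algebra generated by the play and the memory states up to and including $(z_t,m_t)$. We write $\G_t$ for the one generated by $\F_t$ and $(i_t,j_t,z_{t+1})$.

\section{The main results}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every stochastic game and every $\ve\in(0,1)$ there is $n_0$ such that Player 1 has
\begin{enumerate}
\item[(a)] an $\ve$-optimal public-memory strategy for which, surely,
\[m_n<\frac C\ve\ln\ln(n+n_0)\qquad\forall n\ge1;\]
\item[(b)] a clock-independent $\ve$-optimal public-memory strategy for which, for every $\tau$,
\[P\Big(\exists n:\ m_n\ge\frac C\ve\ln(n+n_0)\Big)\le\ve
\quad\text{and}\quad
P\Big(\max_{t\le n}m_t\ge\frac C\ve\ln n\Big)\le n^{-2}\quad\forall n\ge n_0 .\]
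\end{enumerate}
\end{thm}

Part (a) improves the bound of~\cite[Corollary 1]{hin25} from $\log n$ to $\log\log n$. Both parts add $\liminf$ $\ve$-optimality to the guarantee of~\cite[Theorem 1]{hin25}.

The matching lower bounds hold in a four-state game $\Gamma^*$, defined in Section~\ref{sec:private}, which has payoffs in $\{0,1\}$ and value $1/2$.

\begin{thm}\label{thm:private}
Let $1/\delta\ge2$ be an integer, and let $\s$ be an $(f,\eta)$-bounded private-memory strategy in $\Gamma^*$. Assume that
\begin{enumerate}
\item[(a)] $\liminf_n f(n)/\ln\ln n\le\delta^3/2$, or that
\item[(b)] $\s$ is clock-independent and $\liminf_n f(n)/\ln n\le\delta^2/2$.
\end{enumerate}
Then Player 2 has a strategy $\tau$, which does not observe the memory, such that
\[E_{\s,\tau}\liminf_{n\to\infty}\bar r_n\ \le\ \liminf_{n\to\infty}\gamma_n(\s,\tau)\ \le\ \eta+13\delta .\]
\end{thm}

Choosing $\delta$ with $13\delta<1/2-\ve-\eta$ gives the following.

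\begin{cor}
Let $\ve+\eta<1/2$. If an $(f,\eta)$-bounded strategy in $\Gamma^*$ is uniform $\ve$-optimal or $\liminf$ $\ve$-optimal, then $f(n)=\Omega(\log\log n)$. If it is also clock-independent, then $f(n)=\Omega(\log n)$. In particular, no strategy with a clock and a finite private memory is near-optimal in $\Gamma^*$ in either sense.
\end{cor}

For public memory, the Big Match already forces these rates, together with the factor $1/\ve$.

\begin{thm}\label{thm:public}
Let $0<\ve\le1/800$, and let $\s$ be a uniform $\ve$-optimal, $(f,1/4)$-bounded, public-memory strategy in the Big Match. Then $f(n)\ge10^{-4}\ve^{-1}\ln\ln n$ for all large $n$. If the action selection of $\s$ is time-independent, then $f(n)\ge10^{-4}\ve^{-1}\ln n$ for all large $n$.
\end{thm}

Finally, the $\limsup$ criterion requires only one bit.

\begin{thm}\label{thm:limsup}
In every stochastic game, for every $\ve\in(0,1)$, Player 1 has a $\limsup$ $\ve$-optimal strategy that uses a clock and two public memory states. One memory state does not suffice in the Big Match when $\ve<1/2$.
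\end{thm}

\section{The proof of the upper bounds}\label{sec:upper}

We divide time into epochs and first analyze a strategy whose epoch lengths are fixed in advance. The two parts of Theorem~\ref{thm:upper} differ only in how the epochs are timed.

\begin{tcolorbox}[title=A Narrow Window of Discount Rates]
In an epoch of about $T$ stages, rates slightly below $1/T$ are small enough for the resulting losses to be summable over the epochs. Rates slightly above $1/T$ are large enough that the player can use them in only a vanishing fraction of the stages. The two thresholds differ by a factor that is polylogarithmic in $T$. A grid of ratio $1+\Theta(\ve)$ between them has $O(\ve^{-1}\log\log T)$ points.
\end{tcolorbox}

\noindent\textbf{The parameters.}
Set $\alpha=\ve/6$ and $\kappa=1+\alpha/2$. For an integer $q\ge3$ let
\[T_q=q!,\qquad \mu_q=\frac1{q^3T_q},\qquad \Delta_q=\frac{T_q}{q^{10}},\qquad K_q=\Big\lceil\frac{7\ln q}{\ln\kappa}\Big\rceil,\qquad \omega_q=B\Big(\frac{2q^4}{T_q}\Big)^{\beta}.\]
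The rates used in epoch $q$ are $\mu_q\kappa^k$ for $0\le k\le K_q$. Since $\ln\kappa\ge\alpha/4$, we have
\begin{equation}\label{eq:window}
\frac{q^4}{T_q}\le\mu_q\kappa^{K_q}\le\frac{2q^4}{T_q}\qquad\text{and}\qquad K_q+1\le\frac{180}{\ve}\ln q .
\end{equation}
Fix $q_0$ so large that the following hold for $q\ge q_0$. The sequence $2q^4/T_q$ is decreasing and at most $\lambda_0$. The sequence $\Delta_q$ is increasing and at least $2$. Moreover, $T_q/q^3\ge\max\{e^q,\sqrt{T_q}\}$ and
\begin{equation}\label{eq:q0}
\sum_{q\ge q_0}\big(2q^{-2}+(2q^{11}+1)\omega_q\big)\le\alpha .
\end{equation}
By \eqref{eq:bk}, $\|v_\lambda-v_{\lambda'}\|\le\omega_q\le\alpha$ whenever $q\ge q_0$ and $\lambda,\lambda'\in[0,2q^4/T_q]$.

A \emph{schedule} is a sequence $L=(L_q)_{q\ge q_0}$ of positive integers. It divides the stages into consecutive epochs $q_0,q_0+1,\ldots$, where epoch $q$ has $L_q$ stages. It is \emph{regular} if $T_q/q^2\le L_q\le qT_q$ for all $q\ge q_0$. For a regular schedule,
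\begin{equation}\label{eq:elapsed}
\text{every stage $n$ of an epoch $q>q_0$ satisfies }\ n\ge L_{q-1}\ge T_q/q^3 .
\end{equation}

\noindent\textbf{The strategy $\s_L$.}
At a stage $t$ of epoch $q$, the memory is a level $k_t\in\{0,\ldots,K_q\}$, and $k_1=0$. Player 1 sets $\lambda_t=\mu_q\kappa^{k_t}$ and plays $x_{\lambda_t}(z_t)$. He then computes
\[d_t=r_t-v_{\lambda_t}(z_{t+1})+\alpha\in[-1,2].\]
Write $d_t^+$ and $d_t^-$ for the positive and negative parts of $d_t$. He draws $k_t'\in\{k_t-1,k_t,k_t+1\}$ with
\[P(k'_t=k_t+1\mid\G_t)=\frac{d_t^-}{\Delta_q}1_{\{k_t<K_q\}},\qquad
P(k'_t=k_t-1\mid\G_t)=\frac{d_t^+}{\Delta_q}1_{\{k_t>0\}} .\]
If $t$ is the last stage of its epoch, then $k_{t+1}=0$. Otherwise $k_{t+1}=k_t'$.

\begin{prop}\label{prop:schedule}
For every regular schedule $L$, the public-memory strategy $\s_L$ is $5\alpha$-optimal. The threshold in its uniform guarantee does not depend on $L$.
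\end{prop}

Fix a regular schedule and a strategy $\tau$ that may observe the memory. The proof uses two lemmas.

\medskip\noindent\textbf{Bounding the loss in value.}
For $t$ in epoch $q$, define
\[\Phi_q(k)=\Delta_q\sum_{l=1}^k\mu_q\kappa^l\ge0,\qquad Y_t=v_{\lambda_t}(z_t)-\Phi_q(k_t)\le1 .\]

\begin{lem}\label{lem:value}
We have $EY_t\ge v(z_1)-2\alpha$ for all $t$. The sequence $Y_t$ converges almost surely to a limit $Y_\infty$ with $EY_\infty\ge v(z_1)-2\alpha$. Moreover, $E\sum_{t\ge1}\lambda_t\le4/\alpha$.
\end{lem}

\begin{proof}
Let $t$ be in epoch $q$. Inequality \eqref{eq:shapley} gives
\begin{equation}\label{eq:step1}
E\big(v_{\lambda_t}(z_{t+1})-v_{\lambda_t}(z_t)\mid\F_t\big)\ge\lambda_t\,E(\alpha-d_t\mid\F_t).
\end{equation}
A move up raises $\Phi_q$ by $\Delta_q\kappa\lambda_t$, and a move down lowers it by $\Delta_q\lambda_t$. Also, $\lambda_t=\mu_q$ when $k_t=0$. Hence
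\begin{equation}\label{eq:step2}
\begin{split}
E\big(\Phi_q(k'_t)-\Phi_q(k_t)\mid\G_t\big)
&=\kappa\lambda_td_t^-1_{\{k_t<K_q\}}-\lambda_td_t^+1_{\{k_t>0\}}\\
&\le-\lambda_td_t+\tfrac\alpha2\lambda_t+2\mu_q .
\end{split}
\end{equation}
The reset at the end of an epoch replaces $\Phi_q(k'_t)$ by $0$, which can only increase $Y_{t+1}$. Finally, $\|v_{\lambda_{t+1}}-v_{\lambda_t}\|\le\omega_q$, and unless $t$ ends the epoch, $\lambda_{t+1}\ne\lambda_t$ has conditional probability at most $2/\Delta_q$. Combining these facts with \eqref{eq:step1} and \eqref{eq:step2}, we get
\[E(Y_{t+1}-Y_t\mid\F_t)\ge\tfrac\alpha2\lambda_t-e_t,\qquad\text{where }\ e_t=2\mu_q+\frac{2\omega_q}{\Delta_q}+\omega_q1_{\{t\text{ ends epoch }q\}} .\]
Since $L_q\le qT_q$, inequality \eqref{eq:q0} gives $\sum_te_t\le\alpha$.

Thus $Y_t+\sum_{s<t}e_s$ is a submartingale that is bounded above by $1+\alpha$. It starts at $Y_1=v_{\mu_{q_0}}(z_1)\ge\max\{0,v(z_1)-\alpha\}$. The first two claims follow from the submartingale convergence theorem and Fatou's lemma. Summing the expected increments gives $\frac\alpha2E\sum_t\lambda_t\le1+\alpha\le2$.
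\end{proof}

\noindent\textbf{Bounding the payoff from below.}
For $t$ in epoch $q$, let $\xi_t=\Delta_q\big(k'_t-E(k'_t\mid\G_t)\big)$. These are martingale differences, and $E\xi_t^2\le\Delta_q^2\,P(k'_t\ne k_t)\le2\Delta_q$.

\begin{lem}\label{lem:payoff}
For every stage $n$ of an epoch $q>q_0$,
\[\bar r_n\ \ge\ \frac1n\sum_{t=1}^nY_{t+1}-2\alpha-\frac{K_q}{q^6}-\frac1q\sum_{t=1}^\infty\lambda_t+\frac1n\sum_{t=1}^n\xi_t .\]
\end{lem}

\begin{proof}
Let $t\le n$ be in epoch $p\le q$. Since $v_{\lambda_t}(z_{t+1})\ge v_{\lambda_{t+1}}(z_{t+1})-\alpha\ge Y_{t+1}-\alpha$, we have
\[r_t\ge Y_{t+1}-2\alpha+d_t .\]
The update rule gives $\Delta_pE(k'_t-k_t\mid\G_t)\ge-d_t-1_{\{k_t=K_p\}}$, that is,
\[d_t\ge-\Delta_p(k'_t-k_t)-1_{\{k_t=K_p\}}+\xi_t .\]
We sum over $t\le n$. Within epoch $p$, the terms $k'_t-k_t$ telescope to at most $K_p$. By \eqref{eq:elapsed},
\[\sum_{p=q_0}^q\Delta_pK_p\le q\Delta_qK_q\le nK_q/q^6 .\]
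If $k_t=K_p$, then \eqref{eq:window} and \eqref{eq:elapsed} give $\lambda_t\ge p^4/T_p\ge q^4/T_q\ge q/n$. So the number of such stages is at most $(n/q)\sum_t\lambda_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schedule}]
Taking expectations in Lemma~\ref{lem:payoff} and using Lemma~\ref{lem:value} gives
\[\gamma_n(\s_L,\tau)\ge v(z_1)-4\alpha-\frac{K_q}{q^6}-\frac4{\alpha q}.\]
This is at least $v(z_1)-5\alpha$ for all $q\ge q_1$, for some $q_1>q_0$ that does not depend on $L$ or $\tau$. Every stage $n>\sum_{p<q_1}pT_p$ lies in such an epoch. This proves the uniform guarantee.

By \eqref{eq:elapsed}, an epoch $q>q_0$ contributes at most $qT_q\cdot2\Delta_q\cdot(q^3/T_q)^2=2q^{-3}$ to $\sum_tE\xi_t^2/t^2$. So this sum is finite, and the strong law for martingales gives $\frac1n\sum_{t\le n}\xi_t\to0$ almost surely. Also, $\sum_t\lambda_t<\infty$ almost surely. Lemma~\ref{lem:payoff} now yields $\liminf_n\bar r_n\ge Y_\infty-2\alpha$ almost surely, and the right-hand side has expectation at least $v(z_1)-4\alpha$.
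\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C=720$ and $n_0=T_{q_0}$.

(a) Use $\s_L$ with $L_q=T_q$. The epoch is a function of the stage number, so we may take $m_t=k_t$. If $n$ is in epoch $q$, then $e^q\le n+n_0$, by \eqref{eq:elapsed} and the choice of $q_0$. The memory bound follows from \eqref{eq:window}.

(b) Let the memory be the pair $(q,k)$, where the pairs are numbered in lexicographic order starting from $(q_0,0)$. Actions and the levels $k'_t$ are chosen as before. After each stage of epoch $q$, the memory moves to $(q+1,0)$ with probability $1/T_q$, independently of everything else. Otherwise it moves to $(q,k'_t)$. This strategy is clock-independent.

Equivalently, the lengths $L_q$ are drawn in advance as independent geometric variables with means $T_q$. Given $L$, Player 1 follows $\s_L$, and $\tau$ induces a strategy against $\s_L$. We have $P(L_q<T_q/q^2)\le q^{-2}$ and $P(L_q>qT_q)\le e^{-q}\le q^{-2}$. By \eqref{eq:q0}, $L$ is regular with probability at least $1-\alpha$. Payoffs lie in $[0,1]$, so Proposition~\ref{prop:schedule} shows that the strategy is $6\alpha$-optimal, and $6\alpha=\ve$.

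By \eqref{eq:window}, up to the end of epoch $q$ the index of the memory state is less than
\[\sum_{p=q_0}^q(K_p+1)\le\frac{180}\ve\ln T_q .\]
If $L$ is regular and $n$ is in epoch $q$, then $T_q\le(n+n_0)^2$, by \eqref{eq:elapsed} and the choice of $q_0$. This gives the first memory bound. For the second, let $n\ge n_0$, and let $q$ be the least integer with $T_q\ge n^3$. Then $q_0\le q\le n$, so $T_q\le n^4$. Epoch $q$ ends within the first $n$ stages with probability at most $P(L_q\le n)\le n/T_q\le n^{-2}$.
\end{proof}

\section{A four-state game with a clock and a private memory}\label{sec:private}

The game $\Gamma^*$ has two nonabsorbing states, $z^+$ and $z^-$, and two absorbing states, $1^*$ and $0^*$. The payoff is $1$ in $z^+$ and $1^*$, and $0$ in $z^-$ and $0^*$. Each player has the actions $S$ (stay) and $Q$ (quit). The initial state is $z^+$, and the transitions are
\[
\text{from }z^+:\quad\begin{array}{c|cc}&S&Q\\\hline S&z^+&z^-\\Q&z^-&1^*\end{array}
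\qquad\qquad
\text{from }z^-:\quad\begin{array}{c|cc}&S&Q\\\hline S&z^-&z^+\\Q&z^+&0^*\end{array}
\]
Substitution in Shapley's equation shows that
\[v_\lambda(z^+)=\frac1{2-\sqrt\lambda},\qquad v_\lambda(z^-)=\frac{1-\sqrt\lambda}{2-\sqrt\lambda}.\]
Indeed, with these continuation values, quitting with probability $\sqrt\lambda/(1+\sqrt\lambda)$ makes the opponent indifferent in both states. So $v(z^+)=v(z^-)=1/2$.

\begin{tcolorbox}[title=Why Privacy Does Not Help]
Each memory state determines a distribution for the time that Player 1 waits before he quits $z^+$. One distribution can give substantial mass to only a few dyadic scales. With few memory states, there is therefore a scale at which he is unlikely to quit, \emph{whatever his memory state is}. Player 2 can leave $z^+$ almost safely by quitting at a random time of that scale. She does not need to learn his memory state.
\end{tcolorbox}

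Fix $\delta$, $f$, $\eta$, and $\s$ as in Theorem~\ref{thm:private}. Let $\zeta=\inf\{t:m_t\ge f(t)\}$. Then $\{t<\zeta\}\in\F_t$, and $P(\zeta<\infty)\le\eta$ for every $\tau$.

\medskip\noindent\textbf{Scales and bad stages.}
Start $\s$ at stage $s$, in state $z^+$ and with memory $m$, and let Player 2 always play $S$. Let $W_{s,m}\in\{0,1,\ldots,\infty\}$ be the number of times Player 1 plays $S$ before his first $Q$. Its law depends only on $\s$, $s$, and $m$.

A \emph{scale} is a number $\ell\in\{1,2,4,\ldots\}$. Stage $s$ is \emph{$\ell$-bad} if
\[P(\ell\le W_{s,m}<2\ell)>\delta^2\quad\text{for some }m<f(s).\]
For fixed $s$ and $m$, these events are disjoint for different scales. Therefore
\begin{equation}\label{eq:fewbad}
\text{each stage $s$ is $\ell$-bad for at most $f(s)/\delta^2$ scales $\ell$.}
\end{equation}
The \emph{block} of a positive integer $n$ is $B(n)=\{t:\delta n<t\le n\}$. A pair $(n,\ell)$ is \emph{admissible} if $\ell\le\delta n$ and at most $\delta n$ stages of $B(n)$ are $\ell$-bad. Its \emph{weight} is $\theta=\delta^2n/\ell^2$.

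\medskip\noindent\textbf{The strategy $\tau(n,\ell)$ in the block $B(n)$.}
In state $z^-$, Player 2 plays $Q$ with probability $\delta/\ell$, independently at each stage.

In state $z^+$ she plays $S$, except during an \emph{attempt}. She starts an attempt at stage $s$ if $z_s=z^+$, the stage $s$ is not $\ell$-bad, and no attempt is in progress. She then secretly draws $U$ uniformly from $\{\ell,\ldots,2\ell-1\}$, plays $S$ for $U$ stages, and plays $Q$ at stage $s+U$. The attempt ends as soon as the play leaves $z^+$ or the block ends. Thus an attempt lasts at most $2\ell$ stages, and each visit to $z^+$ contains at most one attempt.

Let $a$, respectively $b$, be the probability that a transition into $0^*$, respectively $1^*$, from a nonabsorbing state occurs at a stage $t\in B(n)$ with $t<\zeta$. Let $h$ be the expected number of stages $t\in B(n)$ with $t<\zeta$ and $z_t=z^+$.

\begin{lem}\label{lem:block}
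Let $(n,\ell)$ be admissible with weight $\theta$. Suppose that Player 2 follows $\tau(n,\ell)$ in $B(n)$, after playing arbitrarily in the earlier stages. Then $b\le\delta(a+2\theta)$. If $a\le\theta$, then $h\le7\delta n$.
\end{lem}

\begin{proof}
Let $A$ be the number of attempts that start before $\zeta$. Let $y_t=P(i_t=Q\mid\F_t)$, and let $\chi_t$ be the indicator of the event $\{t<\zeta,\ z_t=z^-\}$. In state $z^-$, the play moves to $0^*$ with conditional probability $y_t\delta/\ell$, and to $z^+$ with conditional probability at most $y_t+\delta/\ell$. In particular, $a=\frac\delta\ell\sum_{t\in B(n)}E\chi_ty_t$.

Every visit to $z^+$ within the block, except possibly the first, follows a move from $z^-$ within the block. Hence
\begin{equation}\label{eq:attempts}
EA\le1+\sum_{t\in B(n)}E\chi_t\Big(y_t+\frac\delta\ell\Big)\le1+\frac\ell\delta\,a+\frac{\delta n}\ell\le\frac\ell\delta\,(a+2\theta).
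\end{equation}
The last step uses $1\le\delta n/\ell=\theta\ell/\delta$.

Absorption in $1^*$ can occur only during an attempt. Consider an attempt that starts at a stage $s<\zeta$, and condition on $\F_s$. Then $m_s<f(s)$, and $s$ is not $\ell$-bad. Until Player 2 quits, Player 1 observes only the action $S$, whatever the value of $U$. So the attempt ends in $1^*$ with probability at most
\[\sum_{u=\ell}^{2\ell-1}\frac1\ell\,P(W_{s,m}=u)\Big|_{m=m_s}\le\frac{\delta^2}\ell .\]
By \eqref{eq:attempts}, $b\le(\delta^2/\ell)\,EA\le\delta(a+2\theta)$.

Every stage counted by $h$ is $\ell$-bad or belongs to an attempt counted by $A$. Since $\ell^2/\delta=\delta n/\theta$, we obtain
\[h\le\delta n+2\ell\,EA\le\delta n+2\delta n\,(a/\theta+2),\]
which is at most $7\delta n$ when $a\le\theta$.
\end{proof}

So in each block, either Player 2 keeps the play out of $z^+$ most of the time, or she obtains absorption in $0^*$ with probability exceeding the weight. The second alternative cannot occur too often.

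\begin{lem}\label{lem:assemble}
Suppose that for every $\theta_0\in(0,1)$ and every $t_0$ there is a finite family of admissible pairs with the following properties: the blocks are pairwise disjoint and lie after stage $t_0$, each weight is at most $\theta_0$, and the total weight exceeds $1$. Then there is $\tau$ with $\liminf_n\gamma_n(\s,\tau)\le\eta+13\delta$.
\end{lem}

\begin{proof}
We define $\tau$ in phases $i=1,2,\ldots$. For phase $i$, take a family with $\theta_0=2^{-i}$ whose blocks lie after all the blocks used so far. Player 2 follows $\tau(n,\ell)$ in these blocks, in chronological order, up to and including the first block with $a\le\theta$. This block ends the phase, and we call its last stage $n_i$. Outside the blocks that she uses she plays $S$, so no absorption occurs there.

For each block, $a$ is a number determined by $\s$ and by the part of $\tau$ defined up to the end of that block. So the construction is not circular. The numbers $a$ of different blocks are probabilities of disjoint events, so they sum to at most $1$. As the family has total weight above $1$, a block with $a\le\theta$ exists.

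The blocks that end a phase have total weight at most $\sum_i2^{-i}=1$. All other used blocks have $\theta<a$, so their total weight is also at most $1$. By Lemma~\ref{lem:block}, the probability of absorption in $1^*$ at a stage before $\zeta$ is at most $\delta(1+2\cdot2)=5\delta$.

A stage $t\le n_i$ has payoff $1$ only in one of four cases: $t\le\delta n_i$; or $\zeta<\infty$; or the play was absorbed in $1^*$ before $\zeta$; or $t\in B(n_i)$, $t<\zeta$, and $z_t=z^+$. Hence $\gamma_{n_i}(\s,\tau)\le\delta+\eta+5\delta+7\delta$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
The first inequality of the theorem is Fatou's lemma. For the second, fix $\theta_0$ and $t_0$. We construct the family required by Lemma~\ref{lem:assemble}.

(a) There are arbitrarily large $N$ with $f(N)\le0.7\,\delta^3\ln\ln N$. Take such an $N$, and let $n$ range over the powers of $1/\delta$ in $[\sqrt N,N]$. The number of these powers is $D=\Theta(\log N)$. Their blocks are disjoint, and they lie after $t_0$ when $N$ is large.

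Fix one such $n$. The pair $(n,\ell)$ has weight in $(1/D,\theta_0]$ exactly when
\[\delta\sqrt{n/\theta_0}\le\ell<\delta\sqrt{nD}.\]
For large $N$, the left endpoint exceeds $1$ and the right endpoint is at most $\delta n$. The number $R$ of scales in this range then satisfies
\[R\ge\tfrac12\log_2(\theta_0D)-1\ge0.7\ln\ln N,\]
because $1/(2\ln2)>0.72$. By \eqref{eq:fewbad}, each stage of $B(n)$ is bad for at most $f(N)/\delta^2\le\delta R$ of these scales. By averaging, one of them has at most $\delta n$ bad stages in $B(n)$. We obtain $D$ admissible pairs, each with weight in $(1/D,\theta_0]$, as required.

(b) For a scale $\ell$, put $n(\ell)=\lfloor\theta_0\ell^2/\delta^2\rfloor$. For all large $\ell$, we have $\ell\le\delta n(\ell)$, the block $B(n(\ell))$ lies after $t_0$, and the weight of $(n(\ell),\ell)$ is in $[\theta_0/2,\theta_0]$. The number of such scales with $n(\ell)\le N$ is $\frac12\log_2N-O(1)$.

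The law of $W_{s,m}$ now does not depend on $s$. Hence, if some stage $s\le N$ is $\ell$-bad, then so is stage $N$. By \eqref{eq:fewbad}, this happens for at most $f(N)/\delta^2$ scales, and $f(N)/\delta^2\le0.6\ln N$ for infinitely many $N$. It follows that $(n(\ell),\ell)$ is admissible for infinitely many scales $\ell$. Choose more than $2/\theta_0$ of them with disjoint blocks.
\end{proof}

\section{The Big Match with a clock and a growing public memory}

The Big Match has one nonabsorbing state $z^\circ$, which is the initial state and has value $1/2$. Player 1 chooses $C$ or $A$, and Player 2 chooses $j\in\{0,1\}$. After $C$, the payoff is $1-j$ and the state remains $z^\circ$. After $A$, the play is absorbed, and the current and all later payoffs equal $j$.

Fix $\ve$ and $\s$ as in Theorem~\ref{thm:public}, and let $n_\ve$ be the threshold in the uniform guarantee. Put $\xi=800\ve\le1$. Let $a(t,m)$ be the probability of $A$ at stage $t$ with memory $m$.

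In this section the block of $n$ is $B(n)=\{t:\ve n<t\le n\}$. For $\lambda\in(0,1)$, stage $t$ is \emph{$\lambda$-clear} if
\[\frac{a(t,m)}{1-a(t,m)}\notin\Big(\frac\lambda{1+\xi},\ \lambda(1+\xi)\Big)\qquad\forall m<f(t).\]
A pair $(n,\lambda)$ is \emph{admissible} if $n\ge n_\ve$, its \emph{weight} $\theta=\lambda n$ is at most $\ve$, and at least $n/2$ stages of $B(n)$ are $\lambda$-clear.

\begin{lem}\label{lem:bigmatch}
Every finite family of admissible pairs with pairwise disjoint blocks has total weight less than $1/8$.
\end{lem}

\begin{proof}
Suppose not. Each weight is at most $1/8$, so after passing to a subfamily the total weight $\Theta$ lies in $[1/8,1/4]$. Let $n^*$ be the last stage of the last block. Put $\lambda_t=\lambda$ on the block of each pair $(n,\lambda)$, and $\lambda_t=0$ elsewhere. Write $a_t=a(t,m_t)$.

At stages $t\le n^*$, Player 2 plays $1$ if $a_t<\lambda_t(1-a_t)$, and $0$ otherwise. After stage $n^*$ she plays each action with probability $1/2$. Define
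\[V_t=Ev(z_t),\qquad g_t=\tfrac12\,|a_t-\lambda_t(1-a_t)|\,1_{\{z_t=z^\circ\}},\qquad G=\sum_{t\le n^*}Eg_t .\]
In state $z^\circ$, against the action $j$, the conditional expectation of
\[v(z_{t+1})-v(z_t)+\lambda_t\big(r_t-v(z_{t+1})\big)\]
is $(j-\frac12)\big(a_t-\lambda_t(1-a_t)\big)$. In an absorbing state it is $0$. By the choice of $j_t$,
\begin{equation}\label{eq:bm}
V_{t+1}-V_t=-Eg_t+\lambda_t(V_{t+1}-Er_t)\qquad\forall t\le n^* .
\end{equation}

\emph{An upper bound on $G$.} Let $X=\max_{t\le n^*+1}V_t-1/2\ge0$. For each pair $(n,\lambda)$ of the family, uniform $\ve$-optimality gives $\sum_{t\in B(n)}Er_t\ge n(1/2-2\ve)$. So the last term of \eqref{eq:bm} sums to at most $\theta(X+2\ve)$ over the whole block. Over any part of the block it sums to at most $\theta\le\ve$. Summing \eqref{eq:bm} up to the maximum therefore gives $X\le\Theta(X+2\ve)+\ve$, and so $X\le2\ve$.

For $t>n^*$ we have $Er_t=V_{n^*+1}$. Uniform $\ve$-optimality thus implies $V_{n^*+1}\ge1/2-\ve$. Summing \eqref{eq:bm} over all $t\le n^*$ gives
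\[G\le\ve+\Theta(X+2\ve)\le2\ve .\]

\emph{A lower bound on $G$.} In state $z^\circ$ we have $a_t\le\lambda_t+2g_t$. So the probability of absorption by stage $n^*$ is at most $\Theta+2G\le1/2$. Hence, for each $t\le n^*$, the event $\{z_t=z^\circ,\ m_t<f(t)\}$ has probability at least $1/4$.

On this event, at a $\lambda_t$-clear stage of a block, the numbers $a_t$ and $\lambda_t(1-a_t)$ differ by a factor of at least $1+\xi$. Therefore
\[2g_t\ge\frac\xi{2+\xi}\big(a_t+\lambda_t(1-a_t)\big)\ge\frac{\xi\lambda_t}3 .\]
Each pair thus contributes at least $\frac n2\cdot\frac14\cdot\frac{\xi\lambda}6=\xi\theta/48$ to $G$. So $G\ge\xi/384>2\ve$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:public}]
Let $N$ be large, and let $n$ range over the powers of $\lceil1/\ve\rceil$ in $[\sqrt N,N]$. There are $D=\Theta(\log N)$ of them, and their blocks are disjoint. For each $n$, consider the rates $\lambda=(\ve/n)(1+\xi)^{-2i}$, $i\ge0$, whose weight is at least $1/D$. Their number $R$ is at least $\ln(\ve D)/(2\xi)$.

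The intervals in the definition of a clear stage are disjoint for these rates. So each stage $t\le N$ fails to be clear for at most $f(N)$ of them. Suppose that $f(N)\le R/4$. Then, for each $n$, some rate has at most $n/4$ stages in $B(n)$ that are not clear, and so gives an admissible pair. These pairs have total weight at least $1$, contrary to Lemma~\ref{lem:bigmatch}. Hence
\[f(N)>\frac R4\ge(1-o(1))\,\frac{\ln\ln N}{6400\,\ve}.\]

Now suppose that $a(t,m)$ does not depend on $t$. Put $\lambda^{(i)}=(1+\xi)^{-2i}$ and $n^{(i)}=\lfloor\ve/\lambda^{(i)}\rfloor$. For large $i$, we have $n^{(i)}\ge n_\ve$, and the weight of $(n^{(i)},\lambda^{(i)})$ is in $[\ve/2,\ve]$. At least $\ln N/(2\xi)-O(1)$ such indices have $n^{(i)}\le N$. For all but at most $f(N)$ of them, every stage $t\le N$ is $\lambda^{(i)}$-clear. If $f(N)\le\ln N/(4\xi)$ for infinitely many $N$, then infinitely many of these pairs are admissible. Choosing enough of them with disjoint blocks contradicts Lemma~\ref{lem:bigmatch}. So $f(N)>\ln N/(3200\,\ve)$ for all large $N$.
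\end{proof}

\section{The limit superior with a clock and one public bit}

We prove Theorem~\ref{thm:limsup}. Its second assertion is classical. With one memory state, Player 1 plays $A$ at stage $t$ with a fixed probability $a_t$. If $\sum_ta_t=\infty$, Player 2 always plays $0$, and the play is almost surely absorbed with payoff $0$. Otherwise she plays $0$ until the tail of the series is small, and $1$ from then on. In both cases $E\limsup_n\bar r_n$ is as small as she wishes.

\medskip\noindent\textbf{The strategy.}
Set $\alpha=\ve/4$, keep $T_q$, $\mu_q$, and $\omega_q$ as in Section~\ref{sec:upper}, and let
\[H_q=\tfrac14\ln q,\qquad D_q=T_q/H_q,\qquad c_q=q^{-1-\alpha/4}.\]
Epoch $q\ge q_0$ has $T_q$ stages. The two memory states are \emph{active} and \emph{idle}, and every epoch starts in the active state. Suppose that $u$ stages of epoch $q$ precede stage $t$. Player 1 plays $x_{\lambda_t}(z_t)$, where
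\[\lambda_t=c_qe^{u/D_q}/D_q\ \text{ if he is active},\qquad\lambda_t=\mu_q\ \text{ if he is idle}.\]
Let $d_t=r_t-v_{\lambda_t}(z_{t+1})+\alpha$. If he is active, he \emph{survives} stage $t$ with probability $e^{-(1+d_t)/D_q}$. Otherwise he is idle for the rest of the epoch. Let $A_q$ be the event that he survives all stages of epoch $q$, including the last. We include the outcome of the draw at stage $t$ in $\F_{t+1}$.

Choose $q_0$ so large that, for $q\ge q_0$, we have $D_q\ge4/\alpha$, all rates of epoch $q$ and later epochs are at most $2q^4/T_q\le\lambda_0$, and
\[\sum_{q\ge q_0}(q^{-3}+3\omega_q+c_q)\le\alpha .\]

\noindent\textbf{Bounding the loss in value.}
Fix $\tau$. Let $\Phi_t=D_q\lambda_t$ if Player 1 is active at stage $t$, and $\Phi_t=0$ otherwise. Put $Y_t=v_{\lambda_t}(z_t)-\Phi_t$. Let $\Phi'_t=e^{1/D_q}\Phi_t$ if he survives stage $t$, and $\Phi'_t=0$ otherwise. Using $e^x\le1+x+x^2$ for $|x|\le1$, at an active stage we have
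\[E(\Phi'_t-\Phi_t\mid\G_t)=\Phi_t\big(e^{-d_t/D_q}-1\big)\le\lambda_t(\alpha-d_t).\]
Together with \eqref{eq:step1}, this shows that at every stage, active or idle,
\begin{equation}\label{eq:sup}
E\big(v_{\lambda_t}(z_{t+1})-\Phi'_t-Y_t\mid\F_t\big)\ge-\mu_q .
\end{equation}
If $t$ does not end its epoch, then $\Phi_{t+1}=\Phi'_t$. If it ends epoch $q$, then $\Phi_{t+1}=c_{q+1}$ and $\Phi'_t=c_qe^{H_q}1_{A_q}$. Define
\[e_t=\mu_q+\|v_{\lambda_{t+1}}-v_{\lambda_t}\|+c_{q+1}1_{\{t\text{ ends epoch }q\}},\qquad w_t=\Phi'_t\,1_{\{t\text{ ends epoch }q\}} .\]
By \eqref{eq:sup}, $Y_t+\sum_{s<t}(e_s-w_s)$ is a submartingale.

During an epoch the rate first increases, then changes at most once to $\mu_q$, and is finally reset. By \eqref{eq:bk}, the norms in $e_t$ sum to at most $3\omega_q$ over the epoch. Hence $\sum_te_t\le\alpha$ surely. We also have $Y_t\le1$, $w_t\ge0$, and $Y_1\ge v(z_1)-\alpha$. As in Lemma~\ref{lem:value}, it follows that $Y_t\to Y_\infty$ almost surely, that $EY_\infty\ge v(z_1)-2\alpha$, and that $E\sum_tw_t<\infty$.

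Let $\mathcal E_q$ be $\F_t$ for the first stage $t$ of epoch $q$, and put $g_q=c_qe^{H_q}P(A_q\mid\mathcal E_q)$. Then $E\sum_qg_q=E\sum_tw_t$, so $\sum_qg_q<\infty$ almost surely.

\medskip\noindent\textbf{Infinitely many epochs are successful.}
Let $S_q$ be the sum of $d_t$ over epoch $q$. Call the epoch \emph{successful} if $A_q$ holds and $S_q\ge-\alpha T_q$. Given $\mathcal E_q$, let $P'$ be the law of the play in epoch $q$ when Player 1 is kept active throughout and Player 2 follows $\tau$. Put $\pi_q=P'(S_q\ge-\alpha T_q)$.

Given $\mathcal E_q$, the probability that a particular play of the epoch occurs together with $A_q$ is its $P'$-probability multiplied by $e^{-H_q-S_q/D_q}$. Since $S_q\le2T_q$, this factor is always at least $e^{-3H_q}\ge1/q$. When $S_q<-\alpha T_q$, it is at least $e^{-H_q+\alpha H_q}$. Therefore
\[P(\text{epoch $q$ is successful}\mid\mathcal E_q)\ge\frac{\pi_q}q,\qquad g_q\ge(1-\pi_q)\,c_qe^{\alpha H_q}=\frac{1-\pi_q}q .\]
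Since $\sum_q1/q=\infty$ and $\sum_qg_q<\infty$, the conditional probabilities of success have an infinite sum almost surely. By L\'evy's conditional Borel--Cantelli lemma~\cite[Section 12.15]{wil91}, almost surely infinitely many epochs are successful.

In epoch $q$ we have $r_t\ge d_t-\alpha+Y_{t+1}-\omega_q$. So the average payoff in a successful epoch is at least $Y_\infty-2\alpha-o(1)$ as $q\to\infty$. The earlier epochs have total length $o(T_q)$. Hence $\limsup_n\bar r_n\ge Y_\infty-2\alpha$ almost surely, and $E\limsup_n\bar r_n\ge v(z_1)-4\alpha=v(z_1)-\ve$. \qed

\section{Future Directions and Open Problems}

The following questions remain open.
\begin{itemize}
\item \emph{Dependence on $\ve$ for private memory.} Theorem~\ref{thm:private} fixes the order of growth in $n$. Can private memory reduce the factor $1/\ve$ in Theorem~\ref{thm:upper}?
\item \emph{Partial use of the clock.} How many states are needed if the action selection may depend on the stage number but the memory updating may not?
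\item \emph{The boundary of finite memory.} A clock and a finite private memory suffice in absorbing games~\cite{hin21}, but not in $\Gamma^*$. In which stochastic games do they suffice?
\end{itemize}

\end{document}
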